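\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\f}{\mathcal F}
\newcommand{\g}{\mathcal G}
\newcommand{\toop}{\stackrel{\P}{\longrightarrow}}
\newcommand{\stab}{\stackrel{\mathcal{L}-s}{\longrightarrow}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\begin{document}

\title{A short proof of the first order limit theorem for\\ power variation of L\'evy driven moving averages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Basse-O'Connor, Lachi\`eze-Rey and Podolskij on the first order asymptotics of power variation for stationary increments L\'evy driven moving averages. Given the times and absolute sizes of the jumps of the driving process, the moving average is a sum with independent random signs. One estimate, based on Khintchine's inequality, then reduces both regimes with a random limit to finitely many jumps, where dominated convergence applies. The remaining regime follows from the classical law of large numbers. The proof needs no majorizing measures, no sample path criteria for infinitely divisible processes and no ergodic theory. It also removes the logarithmic integrability assumption and the restriction $p\geq1$ from the theorem.
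\end{abstract}

\section{Introduction and main results}\label{sec1}

Power variations measure the roughness of a process from discrete observations. Their limit theory is well developed for It\^o semimartingales \cite{JP} and for Gaussian processes \cite{GL}, and fractional L\'evy processes were considered in \cite{BCI,Glaser}. Basse-O'Connor, Lachi\`eze-Rey and Podolskij \cite[Theorem~1.1]{BLP} showed that for L\'evy driven moving averages there are three different first order limits. The purpose of this paper is to prove their theorem by elementary means.

Let $L=(L_t)_{t\in\R}$ be a symmetric L\'evy process on $(\Omega,\f,\P)$ with $L_0=0$, no Gaussian part and L\'evy measure $\nu$. Its Blumenthal--Getoor index is
\[
\beta=\inf\Big\{r\geq0:\int_{-1}^1|x|^r\,\nu(dx)<\infty\Big\}\in[0,2].
\]
Let $g,g_0:\R\to\R$ be measurable functions, equal to zero on $(-\infty,0)$, for which the process
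\begin{equation}\label{defX}
X_t=\int_{-\infty}^t\{g(t-s)-g_0(-s)\}\,dL_s,\qquad t\geq0,
\end{equation}
is well defined. For $k\in\N$ and $p>0$, its $k$th order increments and their power variation are
\[
\Delta^n_{i,k}X=\sum_{j=0}^k(-1)^j\binom kj X_{(i-j)/n}\quad(i\geq k),\qquad
V(p;k)_n=\sum_{i=k}^n|\Delta^n_{i,k}X|^p .
\]
We need only the following part of Assumption (A) of \cite{BLP}.

\medskip
\noindent\textbf{Assumption (A$_0$):} We have $g\in C^k((0,\infty))$, and $g(t)/t^\alpha\to c_0$ as $t\downarrow0$ for some $\alpha>0$ and $c_0\neq0$. There are $\delta,K>0$ such that $|g^{(k)}(t)|\leq Kt^{\alpha-k}$ on $(0,\delta)$ and $|g^{(k)}|$ is non-increasing on $(\delta,\infty)$.
\medskip

The limits involve the functions
\[
h_k(x)=\sum_{j=0}^k(-1)^j\binom kj(x-j)_+^\alpha,\qquad W(u)=\sum_{l=0}^\infty|h_k(l+u)|^p .
\]
Let $(T_m)_{m\geq1}$ be $[0,\infty]$-valued random variables, for instance stopping times, whose finite values list each jump time of $(L_t)_{t\geq0}$ exactly once. Let $(U_m)_{m\geq1}$ be i.i.d.\ uniform variables on $[0,1]$, defined on an extension of the probability space and independent of $\f$. The symbol $\stab$ denotes $\f$-stable convergence in law, which is recalled in Section~\ref{sec3}.

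\begin{theo}[First order asymptotics]\label{main}
Under (A$_0$) the following statements hold as $n\to\infty$.
\begin{itemize}
\item[(i)] If $\alpha<k-1/p$ and $p>\beta$, then
\begin{equation}\label{part1}
n^{\alpha p}V(p;k)_n\stab|c_0|^p\sum_{m:\,T_m\in[0,1]}|\Delta L_{T_m}|^p\,W(U_m).
\end{equation}
\item[(ii)] Let $L$ be symmetric $\beta$-stable with scale parameter $\sigma>0$. If $\alpha<k-1/\beta$ and $p<\beta$, then
\[
n^{-1+p(\alpha+1/\beta)}V(p;k)_n\toop m_p:=|c_0|^p\sigma^p\|h_k\|_{L^\beta(\R)}^p\,\E[|Z|^p],
\]
where $Z$ is symmetric $\beta$-stable with scale parameter $1$.
\item[(iii)] If $\alpha>k-1/(\beta\vee p)$, then the integrals $F_u=\int_{-\infty}^ug^{(k)}(u-s)\,dL_s$, $u\in\R$, exist and admit a measurable version. Every such version satisfies $\int_0^1|F_u|^p\,du<\infty$ a.s., and
\[
n^{-1+pk}V(p;k)_n\toop\int_0^1|F_u|^p\,du .
\]
\end{itemize}
\end{theo}

Theorem~\ref{main} contains \cite[Theorem~1.1]{BLP}, which has the same conclusions under additional hypotheses; these are listed in Section~\ref{sec2.3}. The second order result \cite[Theorem~1.2]{BLP} is a separate theorem and is not treated here.

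Section~\ref{sec2} compares the argument with earlier ones. Section~\ref{sec3} contains the standard facts we use and three short lemmas, and Section~\ref{sec4} derives the theorem from them. No result of \cite{BLP} is used.

\section{Related results, remarks and extensions}\label{sec2}

\subsection{Earlier proofs}

In \cite{BLP}, parts (i) and (iii) have unrelated proofs, and most of the work lies in three places.
\begin{itemize}
\item In (i), the contribution of the past is bounded almost surely, simultaneously for all $i$ and $n$. Depending on the tail of $\nu$, this is done by a pathwise Poisson integral or by the majorizing measure theorem of Marcus and Rosi\'nski \cite{MR}.
\item In (i), the small jumps are controlled by the moment theorem of Rajput and Rosi\'nski \cite[Theorem~3.3]{RR}, through integral estimates over three regions.
\item In (iii), the paths of $X$ are shown to lie in a Sobolev space by checking the three integral conditions of Braverman and Samorodnitsky \cite[Theorem~5.1]{BS}, with several case distinctions.
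\end{itemize}
Lemma~\ref{trunc} below replaces all three. The statistic is a sum over $i$, so a $p$th moment bound is enough and no supremum over $i$ has to be estimated. Ordinary moments may be infinite, but moments conditional on the times and absolute sizes of the jumps are finite.

The theorem has since been extended to critical cases \cite{BP}, stochastic volatility \cite{BHP18}, kernels with several singularities \cite{LP}, general functionals \cite{BHP19} and random fields \cite{BPP}. The paper \cite{BHP18} relies on decoupling inequalities for stochastic integrals, \cite{LP} imports the remainder estimates of \cite{BLP}, and \cite{BHP19} again uses the moment theorem of \cite{RR}. We do not know of an earlier proof along the present lines.

\subsection{Origin of the ingredients}

We keep from \cite{BLP} the plan of treating large jumps first in (i), the rescaling in (ii), and the kernel estimates, which are reproved in Lemma~\ref{kernel}(a)--(c). The asymptotic uniformity of fractional parts goes back at least to Tukey \cite{Tukey}, and its Fourier proof is classical. In (ii) we replace the mixing property of stable moving averages by truncation of the kernel, a standard device which \cite{BLP} uses for its central limit theorem.

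Viewing a symmetric infinitely divisible process as a conditional Rademacher series is also classical; see \cite{MP,LT}. Lemma~\ref{type} is the familiar fact that $L^r$ has Rademacher type $r\wedge2$, and the link between type and L\'evy measures appears in Araujo and Gin\'e \cite{AG}. Our contribution is to apply these ideas uniformly in the sampling frequency, which reduces (i) and (iii) to the same bound for a single jump.

\subsection{Hypotheses that are not needed}\label{sec2.3}

Besides (A$_0$), Assumption (A) of \cite{BLP} asks for a $\theta\in(0,2]$ such that $\nu(|x|\geq t)=O(t^{-\theta})$ as $t\to\infty$, $g-g_0$ is bounded and in $L^\theta(\R_+)$, and $g^{(k)}\in L^\theta((\delta,\infty))$. In place of these conditions we use only the existence of the increments of $X$, which any statement about $V(p;k)_n$ presupposes.

Theorem~1.1 of \cite{BLP} further assumes $\beta<2$, assumes $p\geq1$ in (iii), and imposes the condition
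\[
\int_\delta^\infty|g^{(k)}(s)|^\theta\log(1/|g^{(k)}(s)|)\,ds<\infty
\]
when $\theta=1$ in (i) or $\theta=p$ in (iii). None of these is needed. In particular, the suggestion in \cite[Section~2.4]{BLP} that $p\geq1$ may be superfluous is correct.

Parts of this extension are known. Under the extra restriction $\alpha>k-1$, \cite[Theorem~2.1(iii)]{BHP19} gives (iii) without the logarithmic condition and allows $p<1$. The random field analogue \cite[Theorem~3.1]{BPP} has no logarithmic condition either, but it assumes more about $g$ and $\nu$ near the origin and keeps $p\geq1$ in (iii). The case $\alpha\leq k-1$ of (iii), which can occur when $\beta\vee p<1$, appears to be new.

\section{Preliminaries}\label{sec3}

We write $K$ for finite deterministic constants that do not depend on $n$, and $\|\cdot\|_r$ for the (quasi-)norm of $L^r([0,1])$. We set $g(0)=0$, which does not affect \eqref{defX}, and $g^{(k)}=0$ on $(-\infty,0]$. Sums indexed by $s$ run over jump times of $L$.

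\subsection{Standard facts}

\emph{Jumps.} The points $(s,\Delta L_s)$ form a Poisson process with intensity $ds\,\nu(dx)$. Let $\g$ be the $\sigma$-algebra generated by the points $(s,|\Delta L_s|)$. Since $\nu$ is symmetric, the signs of the jumps are independent and uniform on $\{-1,1\}$ given $\g$. By Campbell's theorem, $\sum_s\psi(s,\Delta L_s)<\infty$ a.s.\ for every measurable $\psi\geq0$ with $\iint(\psi\wedge1)\,ds\,d\nu<\infty$. See \cite[Sections~3.2 and~5.2]{Kingman}.

\medskip\noindent
\emph{Integrals.} Put
\[
\Psi(y)=\int_\R(|xy|^2\wedge1)\,\nu(dx),\qquad J_N=\{s\in[-N,N]:|\Delta L_s|>1/N\},\quad N\in\N .
\]
The sets $J_N$ are finite and increase to the set of all jump times. For deterministic $f$, the integral $\int f\,dL$ exists if and only if $\int\Psi(f(s))\,ds<\infty$ \cite[Theorem~2.7]{RR}. In that case
\begin{equation}\label{series}
\sum_{s\in J_N}f(s)\Delta L_s\toop\int_\R f(s)\,dL_s\qquad\text{as }N\to\infty .
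\end{equation}
Indeed, the characteristic exponent of the difference at $z$ is the integral of $\cos(zxf(s))-1$ over $\{|s|>N\}\cup\{|x|\leq1/N\}$ with respect to $ds\,\nu(dx)$, and this tends to zero. If $L$ is as in Theorem~\ref{main}(ii), then $\Psi(y)$ is a positive multiple of $|y|^\beta$, and $\int f\,dL$ has the law of $\sigma\|f\|_{L^\beta(\R)}Z$ \cite[Chapter~3]{ST}.

\medskip\noindent
\emph{Convergence.} We write $Y_n\stab Y$ if $Y_n\to Y$ in law conditionally on every $A\in\f$ with $\P(A)>0$. Equivalently, $(Y_n,\eta)\to(Y,\eta)$ in law for every $\f$-measurable random vector $\eta$ \cite{AE}. Each part of the proof ends with the following approximation principle.
\begin{itemize}
\item[(P)] Let $\xi_n$ and $\xi_{n,N}$ be random elements of $L^p([0,1])$ with
\[
\lim_{N\to\infty}\limsup_{n\to\infty}\E\big[1\wedge\|\xi_n-\xi_{n,N}\|_p^p\big]=0 .
\]
Suppose that $\|\xi_{n,N}\|_p^p\to Z_N$ stably (resp.\ in probability) for each $N$, and that $Z_N\toop Z_\infty<\infty$. Then $\|\xi_n\|_p^p\to Z_\infty$ stably (resp.\ in probability).
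\end{itemize}
Since $\|\cdot\|_p^{p\wedge1}$ satisfies the triangle inequality, (P) is the usual three-epsilon argument \cite[Theorem~3.2]{Bill} for the real variables $\|\xi_n\|_p^{p\wedge1}$. In the stable case it is applied conditionally on each $A$.

\subsection{The kernel}

For $n\in\N$ define
\[
H_n(x)=n^\alpha\sum_{j=0}^k(-1)^j\binom kj g\Big(\frac{x-j}n\Big),\qquad x\in\R .
\]
This function vanishes on $(-\infty,0]$. As $g_0$ cancels in the increments,
\begin{equation}\label{incr}
\Delta^n_{i,k}X=n^{-\alpha}\int_\R H_n(i-ns)\,dL_s .
\end{equation}

\begin{lem}\label{kernel}
Under (A$_0$) the following hold.
\begin{itemize}
\item[(a)] $H_n\to c_0h_k$ uniformly on compact sets.
\item[(b)] If $x>k$, then $H_n(x)=n^{\alpha-k}g^{(k)}(y/n)$ for some $y\in[x-k,x]$.
\item[(c)] For each $R>0$ we have $|H_n(x)|\leq K_R(1+x)^{\alpha-k}$ for $0\leq x\leq Rn$. Moreover, $|h_k(x)|\leq K(1+x)^{\alpha-k}$ for all $x\geq0$.
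\item[(d)] $\int_\delta^\infty\Psi(g^{(k)}(t))\,dt<\infty$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) holds because $n^\alpha g(x/n)\to c_0x_+^\alpha$ uniformly on compact sets. Part (b) is the mean value theorem for $k$th order differences.

By (A$_0$) and continuity, $|g(t)|\leq K_Rt^\alpha$ and $|g^{(k)}(t)|\leq K_Rt^{\alpha-k}$ on $(0,R]$. The first bound gives (c) for $x\leq k+1$. For $x>k+1$, use the second bound and (b), where $(1+x)/(k+2)\leq y\leq1+x$. The bound on $h_k$ follows from (a).

The integral \eqref{incr} exists for $n=1$, so $\int\Psi(H_1(t))\,dt<\infty$. By (b) and monotonicity, $|g^{(k)}(t)|\leq|H_1(t)|$ for $t>\delta+k$. This proves (d), since $\Psi(y)$ is non-decreasing in $|y|$ and $g^{(k)}$ is bounded on $[\delta,\delta+k]$.
\end{proof}

\subsection{Reduction to finitely many jumps}

Let $(\varepsilon_j)$ be independent uniform signs. Khintchine's inequality \cite[Lemma~4.1]{LT} states that $\E|\sum_j\varepsilon_ja_j|^r\leq K_r(\sum_ja_j^2)^{r/2}$ for all $r>0$ and all finite real sequences $(a_j)$.

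\begin{lem}\label{type}
Let $0<p\leq r<\infty$ and $q=r\wedge2$. For finitely many $f_j\in L^r([0,1])$,
\[
\E\Big\|\sum_j\varepsilon_jf_j\Big\|_p^p\leq K_r^{p/r}\Big(\sum_j\|f_j\|_r^q\Big)^{p/q}.
\]
\end{lem}

\begin{proof}
By Jensen's inequality on $\Omega\times[0,1]$ we may take $p=r$. Khintchine's inequality and $q\leq2$ bound the left side by $K_r\int_0^1(\sum_j|f_j(u)|^q)^{r/q}\,du$. Now apply the triangle inequality in $L^{r/q}([0,1])$.
\end{proof}

We next write the three statistics in one form. Let
\[
\gamma=\min\{k,\ \alpha+1/(\beta\vee p)\},
\]
so that $\gamma$ equals $\alpha+1/p$, $\alpha+1/\beta$ and $k$ in cases (i), (ii) and (iii), respectively. For $n\geq k$ and a function $f$, let $D_nf$ be the step function on $[0,1]$ that equals $n^\gamma\Delta^n_{i,k}f$ on $((i-1)/n,i/n]$ for $k\leq i\leq n$, and is zero elsewhere. In each case the normalised statistic of Theorem~\ref{main} is
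\[
n^{\gamma p-1}V(p;k)_n=\|D_nX\|_p^p .
\]
A unit jump at time $s$ contributes $\phi_{n,s}=D_n[g(\cdot-s)]$, that is,
\begin{equation}\label{phi}
\phi_{n,s}(u)=n^{\gamma-\alpha}H_n(\lceil nu\rceil-ns)\,\1_{\{\lceil nu\rceil\geq k\}} .
\end{equation}
Set $X^N_t=\sum_{s\in J_N}g(t-s)\Delta L_s$ for $N\in\N$, and $X^\infty=X$.

\begin{lem}\label{trunc}
Suppose that, for some $r\geq p$ with $r>\beta$,
\begin{equation}\label{onejump}
\sup_{n\geq k}\ \sup_{s\in[-\delta,1]}\|\phi_{n,s}\|_r<\infty .
\end{equation}
Then there are numbers $\eta_N\to0$ such that
\begin{equation}\label{unif}
\E\big[1\wedge\|D_nX^M-D_nX^N\|_p^p\big]\leq\eta_N\qquad\text{for all }n\geq k\text{ and }N<M\leq\infty .
\end{equation}
\end{lem}

\begin{proof}
First let $M<\infty$, so that
\[
D_nX^M-D_nX^N=\sum_{s\in J_M\setminus J_N}\Delta L_s\,\phi_{n,s}.
\]
Given $\g$, this is a finite sum of fixed functions with independent uniform signs. For $s>1$ we have $\phi_{n,s}=0$. For $s<-\delta$, Lemma~\ref{kernel}(b), monotonicity and $\gamma\leq k$ give $\|\phi_{n,s}\|_\infty\leq|g^{(k)}(-s)|$. Apply Lemma~\ref{type} with exponent $r$ to the terms with $s\in[-\delta,1]$, and with exponent $p\vee2$ to those with $s<-\delta$. With $q=r\wedge2$ we obtain $\E[\|D_nX^M-D_nX^N\|_p^p\mid\g]\leq\rho_N$, where
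\[
\rho_N=K\Big(\sum_{s\in[-\delta,1]\setminus J_N}|\Delta L_s|^q\Big)^{p/q}
+K\Big(\sum_{s\in(-\infty,-\delta)\setminus J_N}|g^{(k)}(-s)\Delta L_s|^2\Big)^{p/2}
\]
depends on neither $n$ nor $M$.

By Campbell's theorem both series converge a.s., even when the terms in $J_N$ are included. For the first this uses $\int(|x|^q\wedge1)\,\nu(dx)<\infty$, which holds as $q>\beta$ or $q=2$. For the second it uses Lemma~\ref{kernel}(d). Hence $\rho_N\to0$ a.s., and \eqref{unif} holds with $\eta_N=\E[1\wedge\rho_N]\to0$. The case $M=\infty$ follows by letting $M\to\infty$ for fixed $n$, using \eqref{series} and \eqref{incr}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

\subsection{Proof of Theorem~\ref{main}(i)}

Here $(\alpha-k)p<-1$, so $\sum_{l\geq0}(1+l)^{(\alpha-k)p}<\infty$. By Lemma~\ref{kernel}(c), the series defining $W$ converges uniformly on $[0,1]$. Thus $W$ is continuous and bounded there.

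\medskip\noindent
\emph{Step 1: Finitely many jumps.} Fix $N$ and a path of $L$ with no jump at $0$ or $1$. Let $t_1<\dots<t_d$ be the points of $J_N\cap(0,1)$, and put $i_j=\lceil nt_j\rceil$, $U^n_j=i_j-nt_j\in[0,1)$ and $i_{d+1}=n+1$. We claim that
\begin{equation}\label{finite}
\|D_nX^N\|_p^p-|c_0|^p\sum_{j=1}^d|\Delta L_{t_j}|^p\,W(U^n_j)\to0 .
\end{equation}
We have
\[
\|D_nX^N\|_p^p=\sum_{i=k}^n|a^n_i|^p,\qquad a^n_i=\sum_{s\in J_N}\Delta L_s\,H_n(i-ns).
\]
Cut the sum over $i$ at $i_1,\dots,i_d$. The lengths of the resulting blocks tend to infinity. We estimate each block by Lemma~\ref{kernel}(c) with $R=N+1$; the constant $C$ may depend on $N$ and on the path.

For $k\leq i<i_1$, only jumps at times $s<0$ contribute to $a_i^n$, and $i-ns\geq n|s|$ for these. This block therefore contributes at most $Cn^{1+(\alpha-k)p}$, which tends to zero.

For $i=i_j+l$ with $0\leq l<i_{j+1}-i_j$, only jumps at times $s\leq t_j$ contribute, and
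\[
i-ns=l+U^n_j+n(t_j-s)\geq l .
\]
Hence $|a^n_{i_j+l}|\leq C(1+l)^{\alpha-k}$. For fixed $l$ the terms with $s<t_j$ tend to zero, so Lemma~\ref{kernel}(a) gives
\[
|a^n_{i_j+l}|^p\,\1_{\{l<i_{j+1}-i_j\}}-|c_0\Delta L_{t_j}h_k(l+U^n_j)|^p\to0 .
\]
Both terms are at most $C(1+l)^{(\alpha-k)p}$. Summing over $l\geq 0$ by dominated convergence, and then over $j$, proves \eqref{finite}.

\medskip\noindent
\emph{Step 2: The fractional parts.} Let $A\in\f$ be an event of positive probability on which $d$ takes a fixed positive value. Given $d$, the vector $t=(t_1,\dots,t_d)$ is an ordered uniform sample, so it also has a density under $\P(\cdot\mid A)$. By the Riemann--Lebesgue lemma,
\[
\E\big[e^{2\pi\mathrm i\,z\cdot U^n}\mid A\big]=\E\big[e^{-2\pi\mathrm i\,nz\cdot t}\mid A\big]\to0\qquad\text{for all }z\in\Z^d\setminus\{0\}.
\]
By Weyl's criterion, the law of $U^n=(U_1^n,\dots,U_d^n)$ given $A$ converges to the uniform law on $[0,1]^d$. As $A$ is arbitrary, on each event where $d$ is constant, $U^n$ converges stably to a uniform vector independent of $\f$. The variables $U_m$ attached to $t_1,\dots,t_d$ form such a vector, whatever the enumeration $(T_m)$. By \eqref{finite} and the continuity of $W$,
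\[
\|D_nX^N\|_p^p\stab Z_N:=|c_0|^p\sum_{m:\,T_m\in J_N\cap[0,1]}|\Delta L_{T_m}|^p\,W(U_m).
\]

\medskip\noindent
\emph{Step 3: The general case.} For $s\in[-\delta,1]$, Lemma~\ref{kernel}(c) gives
\[
\|\phi_{n,s}\|_p^p=\sum_{i=k}^n|H_n(i-ns)|^p\leq K\sum_{l=0}^\infty(1+l)^{(\alpha-k)p}<\infty .
\]
So Lemma~\ref{trunc} applies with $r=p>\beta$. As $N\to\infty$, the variables $Z_N$ increase to the right side of \eqref{part1}, which is a.s.\ finite because $W$ is bounded and $p>\beta$. Principle (P), with $\xi_n=D_nX$ and $\xi_{n,N}=D_nX^N$, yields \eqref{part1}.\qed

\subsection{Proof of Theorem~\ref{main}(ii)}

Here $(\alpha-k)\beta<-1$. Let $R=\delta+1$ and $n\geq k$. By Lemma~\ref{kernel}(a),(c) and dominated convergence, $H_n\1_{[0,Rn]}\to c_0h_k$ in $L^\beta(\R)$. By Lemma~\ref{kernel}(b),(d) and monotonicity,
\[
\int_{Rn}^\infty|H_n(x)|^\beta\,dx\leq n^{1+(\alpha-k)\beta}\int_\delta^\infty|g^{(k)}(t)|^\beta\,dt\to0 .
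\]
Hence $H_n\to c_0h_k$ in $L^\beta(\R)$. The functions $f_N=c_0h_k\1_{[0,N]}$ have the same limit as $N\to\infty$.

The process $L^n_t=n^{1/\beta}L_{t/n}$ has the same law as $L$, and \eqref{incr} becomes
\[
n^\gamma\Delta^n_{i,k}X=\int_\R H_n(i-s)\,dL^n_s .
\]
Let $\xi_{n,N}$ be the step function obtained from $D_nX$ by replacing these values with $Y_i^{n,N}=\int f_N(i-s)\,dL^n_s$. Since $p<\beta$, the constant $\kappa=\sigma^p\E[|Z|^p]$ is finite, and
\[
\E\|D_nX-\xi_{n,N}\|_p^p\leq\kappa\,\|H_n-f_N\|_{L^\beta(\R)}^p .
\]
The right side tends to zero as $n\to\infty$ and then $N\to\infty$.

The law of the sequence $(Y_i^{n,N})_{i\in\Z}$ does not depend on $n$. Along each residue class modulo $N$ this sequence is i.i.d., because $f_N$ vanishes outside $[0,N]$. The law of large numbers, applied to each class, gives
\[
\|\xi_{n,N}\|_p^p=\frac1n\sum_{i=k}^n|Y_i^{n,N}|^p\toop\kappa\,\|f_N\|_{L^\beta(\R)}^p .
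\]
The limit tends to $m_p$ as $N\to\infty$, and (P) completes the proof.\qed

\subsection{Proof of Theorem~\ref{main}(iii)}

Here $\gamma=k$, and we can choose $r>\beta\vee p$ with $(\alpha-k)r>-1$.

\medskip\noindent
\emph{Step 1: Finitely many jumps.} Let $R\geq1$, $s\in[1-R,1]$, $u\in(0,1]\setminus\{s\}$ and $i=\lceil nu\rceil$. If $i/n\leq s$, then $\phi_{n,s}(u)=0$. Otherwise \eqref{phi} and Lemma~\ref{kernel}(c) give $|\phi_{n,s}(u)|\leq K_Ry^{\alpha-k}$, where $y=1/n+i/n-s$ satisfies $|u-s|\leq y\leq R+1$. Thus, for either sign of $\alpha-k$,
\[
|\phi_{n,s}(u)|\leq K_R\big(1+|u-s|^{\alpha-k}\big).
\]
The right side is bounded in $L^r([0,1])$, uniformly in $s\in[1-R,1]$. Taking $R=1+\delta$ proves \eqref{onejump}, so \eqref{unif} holds.

Moreover, $\phi_{n,s}(u)\to g^{(k)}(u-s)$ as $n\to\infty$. For $u>s$ this follows from Lemma~\ref{kernel}(b), and for $u<s$ both sides vanish for large $n$. By dominated convergence, for each path and each $N\in\N$,
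\begin{equation}\label{FN}
D_nX^N\to F^N\quad\text{in }L^p([0,1]),\qquad\text{where}\quad F^N_u=\sum_{s\in J_N}g^{(k)}(u-s)\Delta L_s .
\end{equation}

\medskip\noindent
\emph{Step 2: The process $F$.} With $q=r\wedge2$ we have
\[
\Psi(y)\leq\nu(|x|>1)+|y|^q\int_{-1}^1|x|^q\,\nu(dx)\leq K(1+|y|^r).
\]
As $g^{(k)}\in L^r((0,\delta))$, this and Lemma~\ref{kernel}(d) give $\int_0^\infty\Psi(g^{(k)}(t))\,dt<\infty$. So $F_u$ exists for every $u\in\R$, and $F^N_u\toop F_u$ by \eqref{series}.

A measurable version is obtained in the usual way. Let $N_j(u)$ be the least $N$ such that $\P(|F^M_u-F^N_u|>2^{-j})\leq2^{-j}$ for all $M\geq N$. The processes $F^N$ are jointly measurable, so $N_j$ is a Borel function. Letting $M\to\infty$ and using the Borel--Cantelli lemma, we get $F_u^{N_j(u)}\to F_u$ a.s.\ for each $u$. Take this limit where it exists in $\R$, and zero elsewhere.

\medskip\noindent
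\emph{Step 3: The general case.} Letting $n\to\infty$ in \eqref{unif} and using \eqref{FN}, we find
\[
\E\big[1\wedge\|F^M-F^N\|_p^p\big]\leq\eta_N,\qquad N<M<\infty .
\]
For any measurable version $F$, we have $F^M\to F$ in measure on $[0,1]\times\Omega$, and hence almost everywhere along a subsequence. Fatou's lemma, first in $u$ and then in $\omega$, gives
\[
\E\big[1\wedge\|F-F^N\|_p^p\big]\leq\eta_N\to0 .
\]
Since $\|F^N\|_p<\infty$, it follows that $\|F\|_p<\infty$ a.s.\ and that $\|F^N\|_p^p\toop\|F\|_p^p$. Finally, \eqref{unif} with $M=\infty$, \eqref{FN} and (P) show that $\|D_nX\|_p^p\toop\|F\|_p^p$, which is the assertion.\qed

\end{document}
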